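\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\RR}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\capp}{\operatorname{cap}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf 1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The Allegretto-Piepenbrink theorem]{The Allegretto-Piepenbrink Theorem for Strictly Local Dirichlet Forms without a Harnack Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35P05, 31C25, 35B09, 81Q10}

\begin{abstract}
We determine exactly which local isocapacitary inequalities force a perturbed strictly local Dirichlet form to have positive weak solutions at all energies up to the bottom of its spectrum. Neither a Harnack principle nor a compactness property is assumed.
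\end{abstract}
\maketitle

\section*{Introduction}
For a second order operator $H$ on a noncompact space, the Allegretto-Piepenbrink theorem asserts that $H\Phi=E\Phi$ has a positive solution if and only if $E\le\inf\sigma(H)$; see \cite{Al,Pi,Si} for classical versions. Lenz, Stollmann and Veseli\'c \cite{LSV} proved it for $H=H_0+\nu$, where $H_0$ generates an irreducible, strictly local Dirichlet form and $\nu$ is a measure with form small negative part. To construct solutions they assume a local compactness property and a Harnack principle for $H$. For the converse they assume that $\Phi$ and $\Phi^{-1}$ are locally bounded.

We show that local compactness and local boundedness can simply be deleted, that the Harnack principle cannot, and we find out what has to take its place. Suppose that, locally, sets $A$ of capacity at most $t$ satisfy
\[
m(A)\le C\,t\,r(t)^2,\qquad \nu_+(A)\le C\,\psi(t),
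\]
where $m$ is the reference measure and $r^2,\psi$ are quasi-concave. Our main result, Theorem \ref{main}, says that the Allegretto-Piepenbrink theorem holds for all operators with these two properties \emph{if and only if} the pair $(r,\psi)$ passes a summation test. The two extreme cases of the test are as follows. For $\nu=0$, and equally for all locally form bounded $\nu_+$, it reads
\[
\int_0^1\frac{r(t)}{t}\,dt<\infty .
\]
For the whole class of measures considered in \cite{LSV} it reads
\[
\int_0^1\Big(\frac{r(t)}{t}\Big)^{3/2}dt<\infty .
\]
The first condition asks only for a logarithmic gain and admits infinite dimensional spaces. No volume doubling or Poincar\'e inequality is involved. Whenever the test fails, there is an operator that meets every hypothesis of \cite[Theorem 3.3]{LSV} except the Harnack principle and has no positive solution at any energy.

The closest earlier result without a Harnack inequality is due to Jaye, Maz'ya and Verbitsky \cite{JMV}. It concerns locally uniformly elliptic operators in $\RR^n$ and potentials with upper form bound less than one. For $n\ge3$ it requires a local Morrey condition which has the scaling of $L^{n/2}$. Distributions and nonsymmetric coefficients are allowed there, and we do not treat these. Morrey potentials for which Harnack's inequality holds are studied in \cite{PP}. For more singular potentials and more general forms, \cite{Fi,LP,BOP,Sc} relate positivity of the form to \emph{super}solutions. Local boundedness of solutions is derived from logarithmic Orlicz-Sobolev inequalities in \cite{KRSS}.

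Section 1 contains the framework and the test. In Section 2 we show that positive supersolutions exist only up to the bottom of the spectrum; this is a variation on known arguments. Section 3 is devoted to existence. Its strategy is that of Domar's proof of the $\log\log$ theorem \cite{Do}: a solution which is large only on very small sets must grow so fast that it blows up within a finite distance. We measure smallness by capacity, using Moser's logarithmic estimate and De Giorgi's iteration, and we obtain growth from exponential weights as in Agmon's work \cite{Ag}. The step that makes the result sharp is a Hardy inequality obtained by slicing a set of small capacity (Proposition \ref{hardy}). The counterexamples are constructed in Section 4, and Section 5 gives applications.

\section{Framework and isocapacitary conditions}
\subsection*{Dirichlet forms and capacity}
Our setting is that of \cite[Section 1]{LSV}; for background see \cite{BH,FOT}. Let $X$ be a locally compact separable metric space with a Radon measure $m$ of full support. Let $(\cE,\cD)$ be a regular, strongly local Dirichlet form on real $L^2(X,m)$, with operator $H_0$ and energy measure $\Gamma$. Put $\|f\|_\cE^2=\cE[f]+\|f\|^2$. Functions in $\cD_\loc$ are identified with quasi-continuous Borel versions. We have
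\[
\capp A=\inf\{\|f\|_\cE^2 : f\in\cD,\ f\ge1\text{ q.e. on }A\}\ge m(A).
\]
We use the Leibniz rule, the Cauchy-Schwarz inequality and the chain rule for $\Gamma$, the last for piecewise $C^1$ Lipschitz maps. The measure $\Gamma(f)$ charges neither sets of capacity zero nor level sets of $f$.

The form is \emph{irreducible} if every measurable $M$ with $\one_M\cD\subset\cD$ and $\cE[\one_Mf,\one_{M^c}g]=0$ for all $f,g\in\cD$ is null or conull. It has the \emph{local compactness property} if, for each relatively compact open $U$, the closure of $\cD\cap C_c(U)$ in $\cD$ embeds compactly in $L^2$.

\subsection*{Cut-off functions}
The form is \emph{strictly local} if
\[
\rho(x,y)=\sup\{|f(x)-f(y)|: f\in\cD_\loc\cap C(X),\ d\Gamma(f)\le dm\}
\]
is a metric which induces the topology of $X$. In this case the distance $\rho_K$ from a compact set $K$ lies in $\cD_\loc$ and $d\Gamma(\rho_K)\le dm$. A \emph{cut-off function} is a nonnegative $\eta\in\cD\cap C_c(X)$ with $d\Gamma(\eta)\le C\,dm$. Lipschitz functions of $\rho_K$ provide cut-off functions equal to $1$ on $K$ and supported in any given neighbourhood of $K$. If $\eta$ is a cut-off function supported in $U$ and $f\in\cD_\loc(U)$, then $\eta f\in\cD$ and
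\[
\cE[\eta f]\le2\int\eta^2d\Gamma(f)+2\int f^2d\Gamma(\eta),
\]
see \cite[Lemmas 1.2, 1.3]{LSV}. The same holds if $\eta$ is a bounded Lipschitz function of $\rho_K$ and $f\in\cD$ has compact support.

\subsection*{Measure perturbations and weak solutions}
We write $\nu\in\cM_{R,0}-\cM_{R,1}$ if $\nu=\nu_+-\nu_-$, where $\nu_\pm$ are Radon measures charging no set of capacity zero and $\int f^2d\nu_-\le\kappa\cE[f]+c\|f\|^2$ on $\cD$ with some $\kappa<1$. The form $h=\cE+\nu$ is closed on $D(h)=\cD\cap L^2(\nu_+)$ and has $\cD\cap C_c(X)$ as a core \cite[Lemma 1.1]{LSV}. Its operator is $H=H_0+\nu$. We give a name to the standing assumption.
\begin{itemize}
\item[(S)] $\cE$ is regular, strictly local and irreducible, and $\nu\in\cM_{R,0}-\cM_{R,1}$.
\end{itemize}

A function $\Phi\in\cD_\loc(U)\cap L^1_\loc(U,|\nu|)$ is a \emph{weak supersolution} in the open set $U$ at energy $E$ if
\[
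\cE[\Phi,\varphi]+\int\Phi\varphi\,d\nu\ge E\int\Phi\varphi\,dm\qquad(0\le\varphi\in\cD\cap C_c(U)),
\]
and a \emph{weak solution} if equality holds. By bounded approximation in $\cD$ and q.e., test functions may be taken from $\cD\cap L^\infty_c(U)$.

Following \cite{LSV}, $H$ satisfies the \emph{Harnack principle} for $E$ if the following holds for each connected, relatively compact open $U$: a sequence of nonnegative weak solutions in $U$ at energy $E$ which is bounded in $L^2$ on some set of positive measure is bounded in $L^2_\loc(U)$. The \emph{uniform Harnack principle} is the same statement with energies varying in bounded sets.

\subsection*{Isocapacitary conditions}
A \emph{gauge} is a nondecreasing function $\psi:(0,\infty)\to(0,1]$ such that $\psi(t)/t$ is nonincreasing and $\psi=1$ on $[1,\infty)$. We specify gauges by their values on $(0,1]$. Throughout, $r^2$ and $\psi$ are gauges. Thus $\psi(t)\ge t$ on $(0,1]$, and for $c\ge1$
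\begin{equation}\label{mono}
r(ct)^2\le c\,r(t)^2,\qquad \lambda\, r(t/\lambda)\le c\lambda\, r\big(t/(c\lambda)\big)\le c\lambda\, r(t/\lambda).
\end{equation}

\begin{definition}
The pair $(\cE,\nu)$ is of \emph{type} $(r,\psi)$ if for every compact $Y$ there is $C_Y$ such that
\[
m(A)\le C_Y\,t\,r(t)^2,\qquad\nu_+(A)\le C_Y\,\psi(t)
\]
for all Borel sets $A\subset Y$ and all $t>0$ with $\capp A\le t$.
\end{definition}

The choice $\psi=1$ puts no restriction on $\nu$. One can take $\psi(t)=t$ if $\nu_+$ is \emph{locally form bounded}, that is, if for each compact $Y$ we have $\int f^2d\nu_+\le C\|f\|_\cE^2$ for all $f\in\cD$ supported in $Y$. The condition on $m$ gives a Faber-Krahn inequality by Maz'ya's truncation method \cite{Ma}.

\begin{lemma}\label{FK}
Let $(\cE,\nu)$ be of type $(r,\psi)$. If $f\in\cD$ vanishes q.e.\ outside a Borel set $\Omega\subset Y$ with $\capp\Omega\le t$, then $\|f\|^2\le16C_Y\,r(t)^2\|f\|_\cE^2$.
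\end{lemma}
\begin{proof}
For $j\in\mathbb Z$ let $f_j=(|f|-2^j)_+\wedge2^j$ and $A_j=\Omega\cap\{|f|\ge2^{j+1}\}$. Then $\sum_j\|f_j\|_\cE^2\le\|f\|_\cE^2$ and $\capp A_j\le4^{-j}\|f_j\|_\cE^2$. Hence $\|f\|^2\le\sum_j4^{j+2}m(A_j)\le16C_Yr(t)^2\sum_j\|f_j\|^2_\cE$.
\end{proof}

\subsection*{The summation test}
From now on $t_k=4^{-k}$.

\begin{definition}
A sequence $(\lambda_k)_{k\ge0}$ in $[1,\infty)$ is \emph{admissible} with constant $C$ if $\sum_{j\ge k}t_j\lambda_j^2\le C\psi(t_k)$ for all $k$. The pair $(r,\psi)$ satisfies (T) if
\begin{equation}\tag{T}
\sum_k\lambda_k\,r(t_k/\lambda_k)<\infty\quad\text{for every admissible sequence }(\lambda_k).
\end{equation}
\end{definition}

Admissible sequences are $O(2^k)$. Constant sequences are admissible, so (T) implies $\sum_kr(t_k)<\infty$.

\begin{lemma}\label{test}
\begin{enumerate}[(a)]
\item If {\rm(T)} holds, then $\sum_{k\ge k_0}\lambda_kr(t_k/\lambda_k)\to0$ as $k_0\to\infty$, uniformly over the admissible sequences with a given constant.
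\item If {\rm(T)} fails, it fails for an admissible sequence of integers $N_k$ with $N_k\le N_{k+1}\le4N_k$.
\item If $\sum_{j\ge k}\psi(t_j)=O(\psi(t_k))$, then {\rm(T)} is equivalent to
\[
\int_0^1b(t)\,r\Big(\frac t{b(t)}\Big)\frac{dt}t<\infty,\qquad b(t)=\sqrt{\psi(t)/t}.
\]
For $\psi(t)=t$ this is $\int_0^1r(t)t^{-1}dt<\infty$.
\item For $\psi=1$, {\rm(T)} is equivalent to $\int_0^1(r(t)/t)^{3/2}dt<\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Otherwise there are $\varepsilon>0$, disjoint finite index sets $P_1,P_2,\dots$ and admissible sequences $\lambda^{(i)}$ with a common constant, such that the terms of the series for $\lambda^{(i)}$ with index in $P_i$ add up to at least $\varepsilon$. Put $\lambda_k=1\vee(\lambda_k^{(i)}/i)$ on $P_i$ and $\lambda_k=1$ elsewhere. This sequence is admissible since $\sum i^{-2}<\infty$. By \eqref{mono} its series is at least $\sum\varepsilon/i=\infty$.

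(b) Let $(\lambda_k)$ violate (T) and put $N_k=\lceil\sup_j\lambda_j(1\wedge4^{k-j})\rceil\ge\lambda_k$. By \eqref{mono}, only admissibility needs proof. For $i\ge k$,
\[
N_i^2\le4\max_{j\le k}\lambda_j^2+4\sum_{j>k}\lambda_j^2(1\wedge16^{i-j}).
\]
The maximum is at most $C\psi(t_k)/t_k$, and $\sum_it_i(1\wedge16^{i-j})\le2t_j$. Multiply by $t_i$ and sum over $i\ge k$.

(c) The sequence $b(t_k)$ is admissible and every admissible sequence is $O(b(t_k))$. Now use \eqref{mono} and the fact that the integrand varies by a bounded factor on $[t_{k+1},t_k]$.

(d) Define $\sigma_k\in(0,1]$ by $\sigma_kr(\sigma_k)=t_k^2$. Then $16^{2/3}\le\sigma_k/\sigma_{k+1}\le16$. With $b_k=t_k/\sigma_k\ge1$ we have $r(t_k/b_k)=t_kb_k$. Let $a_k=t_kb_k^2=r(\sigma_k)^{3/2}\sigma_k^{-1/2}$. The integral converges exactly if $\sum a_k$ does.

Distinguishing $\lambda\le b_k$ and $\lambda\ge b_k$, we get $\lambda r(t_k/\lambda)\le a_k+t_k\lambda^2$. So $\sum a_k<\infty$ implies (T). If $\sum a_k=\infty$, let $\Sigma_k=a_0+\dots+a_k\ge1$ and $\lambda_k=1\vee(b_k/\Sigma_k)$. By the Abel-Dini theorem, $\sum a_k/\Sigma_k^2<\infty$ and $\sum a_k/\Sigma_k=\infty$. The first fact makes $(\lambda_k)$ admissible. The second contradicts (T), since $\lambda_kr(t_k/\lambda_k)\ge a_k/\Sigma_k$.
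\end{proof}

\section{Nonnegative supersolutions and the bottom of the spectrum}
In this section we assume (S). Energies are taken from a fixed interval $[-E_*,E_*]$, and $\mu=\nu_++E_*m$.

\begin{lemma}
Let $\Phi\ge0$ be a weak supersolution in $U$ at energy $E$, let $\varepsilon>0$ and $w=\log(\Phi+\varepsilon)$. For $\varphi\in\cD\cap L^\infty_c(U)$,
\begin{align}
0&\le\cE[\varphi]+\int\frac{\Phi\,\varphi^2}{\Phi+\varepsilon}\,d(\nu-Em),\label{picone}\\
\int\varphi^2d\Gamma(w)&\le4\cE[\varphi]+2\int\varphi^2d\mu.\label{log}
\end{align}
If $\Phi$ is a weak solution and $\eta$ is a cut-off function supported in $U$, then
\begin{equation}\label{cacc}
\|\eta\Phi\|_\cE^2+\int\eta^2\Phi^2d\nu_+\le C\int\Phi^2\big(d\Gamma(\eta)+\eta^2dm\big),
\end{equation}
where $C$ depends only on $\nu_-$ and $E_*$.
\end{lemma}
\begin{proof}
The test function $\varphi^2/(\Phi+\varepsilon)$ gives
\[
\int\varphi^2d\Gamma(w)\le2\int\varphi\,d\Gamma(w,\varphi)+\int\frac{\Phi\,\varphi^2}{\Phi+\varepsilon}\,d(\nu-Em).
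\]
Both \eqref{picone} and \eqref{log} follow by the Cauchy-Schwarz inequality. For \eqref{cacc}, test with $\eta^2(\Phi\wedge n)$. These functions converge to $\eta^2\Phi$ in $\cD$, and $\eta\Phi\in\cD\subset L^2(\nu_-)$. By monotone convergence, $\eta\Phi\in D(h)$ and $h[\eta\Phi]-E\|\eta\Phi\|^2=\int\Phi^2d\Gamma(\eta)$. It remains to use $\kappa<1$.
\end{proof}

Irreducibility enters through the next lemma. It extends the logarithmic proof of the strong maximum principle, cf.\ \cite{BP}, to sequences.

\begin{lemma}\label{tight}
Let $\Phi_n\ge0$ be weak supersolutions in $X$ at energies in $[-E_*,E_*]$. If $\int_A\Phi_n\,dm\to0$ for some $A$ with $m(A)>0$, then $\capp(\{\Phi_n\ge1\}\cap Y)\to0$ for every compact $Y$.
\end{lemma}
\begin{proof}
Choose positive $\varepsilon_n\to0$ with $\int_A\Phi_n\,dm\le\varepsilon_n$ and put
\begin{equation}\label{fn}
f_n=1\wedge\frac{\log(1+\Phi_n/\varepsilon_n)}{\log(1+1/\varepsilon_n)}.
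\end{equation}
Then $\int_Af_n\,dm\to0$, and by \eqref{log}, $\Gamma(f_n)\to0$ on compact sets. Let $f\ge0$ be the weak$^*$ limit in $L^\infty$ of a subsequence. It vanishes a.e.\ on $A$. For each cut-off function $\eta$, the $\eta f_n$ are bounded in $\cD$ and so converge weakly to $\eta f$ along the subsequence. Thus $f\in\cD_\loc$, and $\Gamma(f)=0$ by weak lower semicontinuity.

Let $M=\{f>0\}$. For $\varphi\in\cD\cap C_c(X)$ the Leibniz rule gives $\|(1\wedge jf)\varphi\|_\cE\le\|\varphi\|_\cE$. Letting $j\to\infty$ and using density, we find $\one_M\cD\subset\cD$. If $g_1,g_2\in\cD$ and $g_1g_2=0$, then $\cE[g_1,g_2]=0$, because $\Gamma(g_i)$ does not charge $\{g_i=0\}$. So $M$ is null or conull. Since $m(A)>0$, it is null.

Therefore $f_n\to0$ weakly$^*$. As $0\le f_n\le1$, it follows that $f_n\to0$ in $L^2_\loc$, and then $\|\eta f_n\|_\cE\to0$. Take $\eta=1$ on $Y$ and note that $f_n=1$ on $\{\Phi_n\ge1\}$.
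\end{proof}

We can now prove the easier half of the theorem. Compared with \cite[Corollary 2.4]{LSV}, no bounds on $\Phi$ or $\Phi^{-1}$ are needed; see \cite{Fi,LP,BOP} for related statements.

\begin{theorem}\label{easy}
Assume {\rm(S)}. If $\Phi\ge0$ is a nonzero weak supersolution in $X$ at energy $E$, then $\Phi>0$ q.e.\ and $E\le\inf\sigma(H)$.
\end{theorem}
\begin{proof}
If $\Phi$ vanished on a set of positive measure, Lemma \ref{tight} applied to $n\Phi$ would give $\Phi=0$. So $\Phi>0$ a.e. Define $f_n$ by \eqref{fn} with $\Phi_n=\Phi$ and $\varepsilon_n=1/n$. Then $f_n\to1$ a.e.\ and $\Gamma(f_n)\to0$ on compact sets, whence $\|\eta(1-f_n)\|_\cE\to0$ for every cut-off function $\eta$. Since $f_n=0$ on $\{\Phi=0\}$, this set has capacity zero. Letting $\varepsilon\to0$ in \eqref{picone} now gives $h\ge E$ on the core $\cD\cap C_c(X)$.
\end{proof}

\section{Existence of positive weak solutions}
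The main work is an a priori bound, which we reach in four propositions. For these we assume (S) and that $(\cE,\nu)$ is of a type $(r,\psi)$ satisfying (T). Fix a nonempty compact set $K$, write $K_s=\{\rho_K\le s\}$, and choose $R\in(0,1]$ such that $Y=K_{2R}$ is compact. Solutions and supersolutions are defined in some open neighbourhood of $Y$ and have energies in $[-E_*,E_*]$. Constants depend only on $\cE,\nu,r,\psi,K,R,E_*$.

The first proposition says that level sets of a supersolution shrink quickly in capacity.

\begin{proposition}\label{levels}
Let $k_0$ be sufficiently large, and let $\Phi\ge0$ be a weak supersolution with $\capp(\{\Phi>1\}\cap Y)\le t_{k_0}$. Then there are numbers $\lambda_k\ge8$, equal to $8$ for $k<k_0$, such that
\[
\capp(\{\Phi>e^{L_k}\}\cap K_R)\le t_k\quad\text{for all }k,\qquad L_k=1+\sum_{j<k}\lambda_j .
\]
The sequence $(\lambda_k)$ is admissible with a constant independent of $\Phi$ and $k_0$.
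\end{proposition}
\begin{proof}
Put $w=\log(1+\Phi)$ and $\delta_k=\sqrt{24C_Y}\,r(t_k)$. Let $k_0$ be so large that $2\sum_{k\ge k_0}\delta_k\le R$. Set $s_k=2R$ for $k\le k_0$ and $s_{k+1}=s_k-2\delta_k$ for $k\ge k_0$, so that $s_k\ge R$. We choose the $\lambda_k$ inductively such that
\[
A_k=\{w>L_k\}\cap K_{s_k}\quad\text{satisfies}\quad\capp A_k\le t_k .
\]
For $k\le k_0$ this holds by assumption. Given $L_k$ with $k\ge k_0$, let
\[
e_k(\lambda)=\Gamma(w)\big(\{L_k<w\le L_k+\lambda\}\cap K_{s_k-\delta_k}\big).
\]
Let $\eta$ be the function of $\rho_K$ that falls linearly from $1$ at $s_{k+1}$ to $0$ at $s_k-\delta_k$. Then
\[
\big\|\eta\cdot\big(1\wedge\lambda^{-1}(w-L_k)_+\big)\big\|_\cE^2\le2\lambda^{-2}e_k(\lambda)+3\delta_k^{-2}m(A_k)\le2\lambda^{-2}e_k(\lambda)+t_k/8 .
\]
Let $\lambda_k$ be the first of the numbers $8,16,32,\dots$ with $e_k(\lambda)\le\lambda^2t_k/16$. It exists since $e_k$ is bounded. The last display gives $\capp A_{k+1}\le t_k/4$, as required.

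If $\lambda_k>8$, then $e_k(\lambda_k)\ge e_k(\lambda_k/2)>\lambda_k^2t_k/64$. So $t_k\lambda_k^2\le64(t_k+e_k(\lambda_k))$ in either case. The sets $\{L_j<w\le L_{j+1}\}$ are disjoint, and admissibility therefore follows from
\begin{equation}\label{tail}
\Gamma(w)\big(\{w>L_k\}\cap K_{s_k-\delta_k}\big)\le C\psi(t_k)\qquad(k\ge k_0).
\end{equation}

To prove \eqref{tail}, let $F=1\wedge e^{(w-L_k)/4}$, and let $\eta$ now fall linearly from $1$ at $s_k-\delta_k$ to $0$ at $s_k$. We have $d\Gamma(F)\le\frac1{16}F^2d\Gamma(w)$. Hence \eqref{log} with $\varphi=\eta F$ yields
\[
\frac12\int\eta^2F^2d\Gamma(w)\le\int_{K_{s_k}}F^2\,\big(8\delta_k^{-2}dm+2\,d\mu\big).
\]
Since all $\lambda_j\ge8$, on $K_{s_k}$ we have
\[
F^2\le e^{-4k}+\sum_{j=0}^ke^{4(j+1-k)}\one_{A_j}.
\]
By \eqref{mono}, $\delta_k^{-2}m(A_j)\le C16^{k-j}t_k$, and $\mu(A_j)\le C\psi(t_j)\le C4^{k-j}\psi(t_k)$. The bounds for $j=0$ also hold with $Y$ in place of $A_0$. As $e^4>16$ and $t_k\le\psi(t_k)$, summation gives \eqref{tail}.
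\end{proof}

Lemma \ref{FK} assigns the length scale $r(t)$ to a set of capacity $t$. If the set is cut into $N$ slices, a typical slice should have capacity $t/N$, and so the smaller scale $r(t/N)$. Here is a precise version.

\begin{proposition}\label{hardy}
There are constants $B_0,C$ with the following property. Let $\Omega\subset K_R$ be a Borel set with $\capp\Omega\le t$. Let $N\ge1$, $B\ge B_0$ and $\delta=Br(t/N)$, and let $I$ be an interval of length $N\delta$. Then there is a continuous $g:\RR\to(0,1/\delta]$ such that $\int_Ig\ge N/2$ and
\[
\int g(\rho_K)^2f^2dm\le CB^{-2}\|f\|_\cE^2
\]
for all $f\in\cD$ vanishing q.e.\ outside $\Omega$.
\end{proposition}
\begin{proof}
Put $\tau=t/N$. Using a cut-off function, choose $v\in\cD$ vanishing outside $Y$ with $v\ge1$ q.e.\ on $\Omega$ and $\|v\|_\cE^2\le Ct$. Let $\alpha$ be the image of $\Gamma(v)+v^2m$ under $\rho_K$. By the Hardy-Littlewood maximal inequality, for a suitable $C_0$ the set
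\[
G=\{s\in I:\alpha([s-a,s+a])\le C_0\tau a/\delta\text{ for all }a>0\}
\]
has Lebesgue measure at least $N\delta/2$.

\smallskip
Claim. There is $C_1\ge1$ such that, for $B$ large, $s\in G$ and $a\ge\delta$,
\[
\capp(\Omega\cap\{|\rho_K-s|\le a\})\le C_1\tau a/\delta.
\]

Proof of the claim. For $j\ge0$ let $A_j=\{v\ge2^{-j/2},\ |\rho_K-s|\le2^ja\}$ and $\gamma_j=C_14^j\tau a/\delta$. We show $\capp A_j\le\gamma_j$ by downward induction. This holds for large $j$, since $\capp A_j\le2^j\|v\|_\cE^2$.

Let $v_j$ be the function of $v$ that rises linearly from $0$ at $2^{-(j+1)/2}$ to $1$ at $2^{-j/2}$. Let $\zeta_j$ be the function of $|\rho_K-s|$ that falls linearly from $1$ at $2^ja$ to $0$ at $2^{j+1}a$. The product $\zeta_jv_j$ equals $1$ on $A_j$ and vanishes outside $A_{j+1}$. Hence
\[
\capp A_j\le C2^j\alpha([s-2^{j+1}a,s+2^{j+1}a])+2\cdot4^{-j}a^{-2}m(A_{j+1}).
\]
Fix $C_1$ so that the first term is at most $\gamma_j/2$. If $\capp A_{j+1}\le\gamma_{j+1}$, then by \eqref{mono}
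\[
m(A_{j+1})\le C_Y\gamma_{j+1}\,r(\tau)^2\,\frac{\gamma_{j+1}}\tau=16C_YC_1B^{-2}\,4^ja\delta\,\gamma_j .
\]
Since $\delta\le a$, the second term is also at most $\gamma_j/2$ once $B^2\ge64C_YC_1$. The case $j=0$ gives the claim.

\smallskip
Now let $d(s)=\delta+\operatorname{dist}(s,G)$ and $g=1/d$. Clearly $\int_Ig\ge N/2$. For $s\in\RR$ put $Z_s=\{|\rho_K-s|\le d(s)/2\}$. There is $s'\in G$ with $Z_s\subset\{|\rho_K-s'|\le2d(s)\}$. By the claim, $\capp(\Omega\cap Z_s)\le2C_1\tau d(s)/\delta$, and the value of $r^2$ at this number is at most $2C_1B^{-2}d(s)^2$. Lemma \ref{FK}, applied to $\zeta_sf$ with $\zeta_s=(1-2|\rho_K-s|/d(s))_+$, gives
\[
\int\zeta_s^2f^2dm\le CB^{-2}\int_{Z_s}\Big(d(s)^2\big(d\Gamma(f)+f^2dm\big)+f^2dm\Big).
\]
Multiply by $d(s)^{-3}$ and integrate over $s\in\RR$. Let $x\in X$ and $y=\rho_K(x)$, and recall that $d$ is $1$-Lipschitz. If $x\in Z_s$, then $|y-s|\le d(y)$ and $d(s)\ge2d(y)/3$. If $|y-s|\le d(y)/5$, then $\zeta_s(x)\ge1/2$ and $d(s)\le6d(y)/5$. Fubini's theorem therefore yields
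\[
\int g(\rho_K)^2f^2dm\le CB^{-2}\Big(\|f\|_\cE^2+\int g(\rho_K)^2f^2dm\Big).
\]
The last integral is finite and can be absorbed for large $B$.
\end{proof}

The Hardy inequality forces solutions to grow. We write $J(s)=\int_{K_s}\Phi^2dm$.

\begin{proposition}\label{growth}
There are positive constants $B,C_2,t_*$ with the following property. Let $\Phi\ge0$ be a weak solution, $M>0$ and $\capp(\{\Phi>M\}\cap K_R)\le t\le t_*$. If $N\ge1$, $s\ge0$ and $s'=s+BNr(t/N)\le R$, then
\[
J(s)\le C_2N\big(M^2+e^{-N}J(s')\big).
\]
\end{proposition}
\begin{proof}
Let $B\ge B_0\vee1$. Take $\delta$ and $g$ from Proposition \ref{hardy} for $\Omega=\{\Phi>M\}\cap K_R$ and $I=[s,s']$; note that $\delta\le1$. Put
\[
\phi(y)=\int_{I\cap(-\infty,y]}g,\qquad\eta=e^{-\phi(\rho_K)}-e^{-\phi(s')}.
\]
Then $0\le\eta\le\one_{K_{s'}}$. Since $\phi(s')\ge N/2$, we have $\eta\ge1-e^{-1/2}$ on $K_s$ and
\[
d\Gamma(\eta)\le2g(\rho_K)^2\big(\eta^2+e^{-N}\one_{K_{s'}}\big)dm .
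\]
The function $f=(\eta\Phi-M)_+$ vanishes outside $\Omega$. It satisfies $\|f\|_\cE\le\|\eta\Phi\|_\cE$ and $\eta\Phi\le f+M\one_{K_R}$. So \eqref{cacc} gives
\[
\|f\|_\cE^2\le C\int\big(g(\rho_K)^2+1\big)f^2dm+C\delta^{-2}\big(M^2+e^{-N}J(s')\big).
\]
By Proposition \ref{hardy} and Lemma \ref{FK}, the first term on the right is at most $C(B^{-2}+r(t)^2)\|f\|_\cE^2$. Since $r(0+)=0$, we can fix $B$ and $t_*$ so that it is absorbed. Applying Lemma \ref{FK} again, with $r(t)^2\le Nr(t/N)^2\le N\delta^2$, we get $\|f\|^2\le CN(M^2+e^{-N}J(s'))$. Finally, $J(s)\le C(\|f\|^2+M^2)$.
\end{proof}

\begin{proposition}\label{apriori}
There are $\varepsilon_K>0$ and $C_K$ such that every weak solution $\Phi\ge0$ with $\capp(\{\Phi>1\}\cap Y)\le\varepsilon_K$ satisfies $\int_K\Phi^2dm\le C_K$.
\end{proposition}
\begin{proof}
Fix $P\ge1$ with $C_2P\lambda e^{-P\lambda}\le e^{-3\lambda}$ for all $\lambda\ge8$. Let $\varepsilon_K=t_{k_0}\le t_*$, and take $\lambda_k,L_k$ from Proposition \ref{levels}. Put $N_k=P\lambda_k$ and
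\[
\ell_k=BN_kr(t_k/N_k)\le BP\,\lambda_kr(t_k/\lambda_k).
\]
By Lemma \ref{test}(a), we can fix $k_0$, independently of $\Phi$, so that $\sum_{k\ge k_0}\ell_k\le R$. For $k\ge k_0$ let $y_k=\sum_{k_0\le j<k}\ell_j$ and $J_k=e^{-2L_k}J(y_k)$. Proposition \ref{growth} with $M=e^{L_k}$, $t=t_k$ and $N=N_k$ gives
\[
J_k\le C_2N_k+e^{-3\lambda_k}e^{2\lambda_k}J_{k+1}\le C2^k+e^{-8}J_{k+1}.
\]
The $J_k$ are bounded by $J(R)<\infty$, so iteration yields $J_{k_0}\le C2^{k_0}$. As $y_{k_0}=0$ and $L_{k_0}=1+8k_0$, this is the assertion.
\end{proof}

We come to the existence theorem. Cases (b) and (c) are Theorems 3.3 and 3.7 of \cite{LSV} with the local compactness property removed. The approximating sequence is the one used there and in \cite{Si}, but we normalize it by a linear functional, so that weak convergence suffices.

\begin{theorem}\label{exist}
Assume {\rm(S)}, let $X$ be noncompact and let $E\le\inf\sigma(H)$. Each of the following conditions implies that $H\Phi=E\Phi$ has a q.e.\ positive weak solution in $X$.
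\begin{enumerate}[(a)]
\item $(\cE,\nu)$ is of a type $(r,\psi)$ that satisfies {\rm(T)}.
\item $E<\inf\sigma(H)$ and $H$ satisfies the Harnack principle for $E$.
\item $H$ satisfies the uniform Harnack principle.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose $E_n<\inf\sigma(H)$ with $E_n\to E$, taking $E_n=E$ if $E<\inf\sigma(H)$. As in the proof of \cite[Theorem 3.3]{LSV}, let $(U_n)$ be an exhaustion of $X$ by connected, relatively compact open sets. Choose nonzero $q_n\ge0$ in $L^2$ vanishing on $U_n$, and let $\Phi_n=(H-E_n)^{-1}q_n$. Testing with the negative part of $\Phi_n$ shows that $\Phi_n\ge0$. Thus $\Phi_n$ is a weak supersolution in $X$ and a weak solution in $U_n$. By Theorem \ref{easy} it is positive a.e. We fix a compact set $A$ of positive measure and scale $q_n$ so that $\int_A\Phi_n\,dm=1$.

We claim that $(\Phi_n)$ is bounded in $L^2(K)$ for each compact $K$. If not, pass to a subsequence with $\|\Phi_n\one_K\|\to\infty$ and put $\Psi_n=\|\Phi_n\one_K\|^{-1/2}\Phi_n$. Then
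\[
\int_A\Psi_n\,dm\to0,\qquad\|\Psi_n\one_K\|\to\infty .
\]
In case (a), Lemma \ref{tight} gives $\capp(\{\Psi_n>1\}\cap Y)\to0$, which contradicts Proposition \ref{apriori}. In cases (b) and (c), Egorov's theorem gives a subsequence that tends to zero uniformly on a subset of $A$ of positive measure. This contradicts the Harnack principle in any $U_j\supset A\cup K$.

By a diagonal argument we may now assume that $\Phi_n\to\Phi\ge0$ weakly in $L^2(K)$ for all compact $K$. In particular $\int_A\Phi\,dm=1$. For a cut-off function $\eta$, inequality \eqref{cacc} shows that $(\eta\Phi_n)$ is bounded in the Hilbert space $D(h)$. Hence $\eta\Phi\in D(h)$ and $\eta\Phi_n\to\eta\Phi$ weakly in $D(h)$. Given $\varphi\in\cD\cap C_c(X)$, take $\eta=1$ near its support. For large $n$ we have $h[\eta\Phi_n,\varphi]=E_n\int\Phi_n\varphi\,dm$. In the limit we see that $\Phi$ is a weak solution, and it is positive q.e.\ by Theorem \ref{easy}.
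\end{proof}

\section{Operators without positive weak solutions}
We now show that (T) cannot be weakened.

\begin{theorem}\label{counter}
Suppose that $(r,\psi)$ violates {\rm(T)}. Then there are a regular, strictly local, irreducible Dirichlet form $\cE$ with the local compactness property on a complete noncompact space, and a function $0\le V\in L^1(X,m)$, such that $(\cE,Vm)$ is of type $(r,\psi)$ and $H_0+V$ has no nonzero nonnegative weak solution in $X$ at any real energy.

If $\int_0^1r(t)t^{-1}dt=\infty$, one can arrange in addition that $V$ is bounded with compact support, and that $H_0$ itself has positive weak solutions only at the energy $0=\inf\sigma(H_0)$.
\end{theorem}

The space will be a half-line with infinitely many finite graphs attached. They carry the values that a solution takes far out back into a fixed compact set, where they make its energy infinite.

\subsection*{The construction}
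If $\int_0^1r(t)t^{-1}dt=\infty$, let $N_k=1$ for all $k$ (case I). Otherwise take $(N_k)$ from Lemma \ref{test}(b) (case II). Put $\tau_k=t_k/N_k$ and $Q=72$. In both cases $\tau_k\le16\tau_{k+1}$ and $\sum N_kr(\tau_k)=\infty$. Choose $1=k_1<k_2<\dots$ and $0<\varepsilon_n\le2^{-n}$ with
\[
\varepsilon_n\sum_{k_n\le k<k_{n+1}}N_kr(\tau_k)=2n .
\]

An \emph{edge} $e$ is an interval of length $\ell_e$ with a \emph{conductance} $c_e>0$. It carries the measure $m=c_e\ell_e\,dx$. Thus $m(e)=c_e\ell_e^2$ and $\int_e|f'|^2dm\ge c_e(\operatorname{osc}_ef)^2$. To the half-line $S=[0,\infty)$ we attach graphs $T_n$, $n\ge1$, each made of a chain and of rungs.

The \emph{chain} of $T_n$ is a path with vertices $x_0,\dots,x_{M_n}$. For $k=k_n,\dots,k_{n+1}-1$ in turn, it has $N_k$ edges \emph{of index $k$}, with conductance $\tau_k$ and length $\varepsilon_nr(\tau_k)$. Let $\pi$ be the arclength from $x_0$. The total length is $2n$, and we identify $x_{M_n}$ with $2n\in S$.

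For $i<M_n$, let $k$ be the index of the edge $x_ix_{i+1}$. We join $x_i$ to the point $\pi(x_i)\in S$ by a path, called a \emph{rung} of index $k$ with \emph{foot} $\pi(x_i)$.
\begin{itemize}
\item In case I, the rung is a single edge of conductance $Q^{-i}\tau_k$.
\item In case II, starting from $x_i$, it has one edge of conductance $\tau_k$, followed by one edge of each \emph{level} $j=k,k-1,\dots,k_n$. The edge $e$ of level $j$ has conductance $2^{k-j}\tau_k$, and on it $V=(QN_j/\ell_e)^2$.
\end{itemize}
The rung edges are chosen so short that $\ell_e\le r(c_e)$ and that all rungs of $T_n$ together have length at most $2^{-n}$. We put $V=1$ on $[0,1]\subset S$, and $V=0$ wherever it has not been defined. On $S$, the measure $m$ has density
\[
\omega_n=2^{-n}Q^{-M_n}\tau_{k_n}\quad\text{on }(2n-1,2n),\ n\ge1,
\]
and density $1$ elsewhere.

Let $X=S\cup\bigcup_nT_n$, with the path metric, and $\nu=Vm$. The edges associated with index $k$ have total conductance at most $4\cdot2^{-k}$, so $m(X\setminus S)<\infty$. An edge of level $j$ has $\nu(e)=Q^2N_j^2c_e$. Hence all edges of level $j$ together have $\nu$-measure at most
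\begin{equation}\label{mass}
Q^2N_j^2\sum_{k\ge j}2^{k-j}t_k=2Q^2t_jN_j^2 .
\end{equation}
In particular $V\in L^1(X,m)$. The form $\cE[f]=\int|f'|^2dm$ on compactly supported Lipschitz functions is closable, being a restriction of a direct sum of closed forms on intervals. We denote its closure by $(\cE,\cD)$.

\begin{lemma}
The form $\cE$ is regular, strictly local and irreducible, and has the local compactness property. The space $X$ is complete, $(\cE,\nu)$ is of type $(r,\psi)$, and $\inf\sigma(H_0+V)=\inf\sigma(H_0)=0$.
\end{lemma}
\begin{proof}
Extend $\pi$ as the identity on $S$ and as a constant on each rung. It is $1$-Lipschitz, and each point of $T_n$ lies within $2^{1-n}$ of $S$. So the sets $X_a=\pi^{-1}[0,a]$ are compact, and $X$ is locally compact, complete and noncompact. The form is regular and strongly local, with $d\Gamma(f)=|f'|^2dm$. Elements of $\cD$ are continuous and locally $H^1$ on each connected graph $S\cup T_1\cup\dots\cup T_n$. Point evaluations are bounded on $\cD$, so all points have positive capacity. It follows that $\cE$ is irreducible and that $\rho$ is the path metric. Also $|f|\le C_a\|f\|_\cE$ on $[0,a]\subset S$.

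We partition the edges into paths that start at a foot, called \emph{legs}. In case II, a leg is the rung of $x_i$ followed by the edge $x_ix_{i+1}$. In case I, the rung of $x_0$ followed by the whole chain is a leg, and each other rung is a leg. Along a leg, $\pi$ does not decrease, and each edge $e$ satisfies
\[
\sum_{e'\le e}c_{e'}^{-1}\le4c_e^{-1},\qquad\sum_{e'\ge e}c_{e'}\le4c_e .
\]
Hence, if $x\in e$ and $\gamma$ is the part of the leg between its foot $o$ and $x$,
\begin{equation}\label{leg}
|f(x)-f(o)|^2\le4c_e^{-1}\int_\gamma|f'|^2dm .
\end{equation}

For $f$ supported in $X_a$ this gives $\int_ef^2dm\le C_a\ell_e^2\|f\|_\cE^2$. Since $\sum_{e\subset T_n}\ell_e^2\le(2n+1)2^{-n}$ is summable, local compactness follows from Rellich's theorem on finite graphs.

To verify the type, let $A\subset X_a$ and $\capp A\le t$. As $m$ and $\nu$ are finite on $X_a$, we may assume that $t$ is small, depending on $a$. Choose $f\ge1$ on $A$ with $\|f\|_\cE^2\le2t$. Then $|f|\le1/2$ on $[0,a]$, so $A\cap S=\emptyset$. By \eqref{leg}, the first edge of a leg that meets $A$ has conductance at most $16$ times the energy of $f$ on that leg. Therefore
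\[
\sum_{e\cap A\ne\emptyset}c_e\le128t .
\]
All edges satisfy $\ell_e\le r(c_e)$, so $m(A)\le128t\,r(128t)^2\le128^2t\,r(t)^2$. Let $t_{k+1}<t\le t_k$. Treating the levels $j\le k$ by the last display and the levels $j>k$ by \eqref{mass}, we get
\[
\nu(A)\le128Q^2t_kN_k^2+2Q^2\sum_{j>k}t_jN_j^2\le C\psi(t_k)\le4C\psi(t).
\]

Finally, let $f_n$ be the piecewise linear function of $\pi$ that equals $1$ on $[2n,2n+1]$ and $0$ outside $(2n-1,2n+2)$. Then $\|f_n\|\ge1$, and for $n\ge1$
\[
h[f_n]\le\omega_n+\omega_{n+1}+(m+\nu)(\{\pi\ge2n-1\}\setminus S)\to0 .\qedhere
\]
\end{proof}

\subsection*{Nonexistence}
\begin{proof}[Proof of Theorem \ref{counter}]
Suppose that $u\ge0$ is a nonzero weak solution at energy $E$. By Theorem \ref{easy}, $E\le0$ and $u>0$ everywhere. On each edge $u''=(V-E)u$, and at each vertex outside $S$ the outgoing derivatives, weighted with $c_e\ell_e$, add up to zero. We consider only $n$ with $|E|4^{-n}\le1$. Constants may depend on $u$ but not on $n$.

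\smallskip
\emph{Step 1: the chain.} Let $i<M_n$, let $e$ be an edge from $x_i$ to a neighbour $y$, and put $\theta=\sqrt{-E}\,\ell_e\le1$. Since $V=0$ on $e$, the weighted outgoing derivative at $x_i$ is
\[
c_e\frac\theta{\sinh\theta}\big(u(y)-u(x_i)\cosh\theta\big)\ge c_e\Big(\frac12u(y)-2u(x_i)\Big),
\]
where the quotient is read as $1$ for $\theta=0$. The conductances at $x_i$ add up to at most $18$ times that of $x_ix_{i+1}$. Thus $u(x_{i+1})\le Qu(x_i)$. The rung of $x_0$ lies in the compact set $X_0$, on which $u$ has finite energy. So \eqref{leg} gives $u(x_0)\le C\tau_{k_n}^{-1/2}$, and we obtain
\begin{equation}\label{chain}
u(x_i)\le CQ^i\tau_{k_n}^{-1/2}\quad(0\le i\le M_n),\qquad\omega_nu(2n)\le C2^{-n}.
\end{equation}

\emph{Step 2: the rungs.} On the rung of $x_i$, of index $k$, let $\chi$ minimize $\int(|\chi'|^2+V\chi^2)dm$ among functions equal to $0$ at $x_i$ and to $1$ at the foot. Then $\chi''=V\chi$ on each edge, the weighted derivative is continuous, and $\chi$ increases towards the foot. Let $\beta$ be its weighted derivative at $x_i$. In case I, $\beta=Q^{-i}\tau_k$. In case II, $\chi$ grows along the edge of level $j$ by a factor of at least $\cosh(QN_j)\ge Q^{N_j}$. Since $i<N_{k_n}+\dots+N_k$, we again have $\beta\le Q^{-i}\tau_k$. Integration by parts and \eqref{chain} give
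\[
\int_{\rm rung}\big(u'\chi'+(V-E)u\chi\big)dm\ge-\beta u(x_i)\ge-C\tau_k\tau_{k_n}^{-1/2}.
\]
There are $N_k$ rungs of index $k$, and $N_k=O(2^k)$. So the sum of the right hand sides over all rungs of $T_n$ is at least
\begin{equation}\label{leak}
-Ct_{k_n}\tau_{k_n}^{-1/2}=-C(t_{k_n}N_{k_n})^{1/2}\ge-C2^{-n/2}.
\end{equation}

\emph{Step 3: a test function.} On $S$, let $\varphi$ equal $1$ up to $2n-1$, fall linearly to $0$ at $2n$, and vanish beyond. Let $\varphi=1$ on $T_1,\dots,T_{n-1}$. On $T_p$ with $p\ge n$, let $\varphi=0$ on the chain and $\varphi=\varphi(o)\chi$ on a rung with foot $o$. Then $0\le\varphi\le\one_{X_{2n}}$.

Comparison with the function that rises linearly on the first edge and equals $1$ afterwards shows that the energy of $\chi$ is at most $\tau_k+\nu(\text{rung})$. These bounds are summable over all rungs. Hence the Lipschitz functions obtained by replacing $\varphi$ with $\varphi\circ\pi$ on all $T_p$ with $p>P$ converge to $\varphi$ in $\|\cdot\|_\cE$ as $P\to\infty$. So $\varphi\in\cD\cap L^\infty_c(X)$.

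We test the equation with $\varphi$, use \eqref{leak} for all $p\ge n$, and drop nonnegative terms:
\[
0\ge\int_0^1(V-E)u\,dx-\omega_nu(2n)-C\sum_{p\ge n}2^{-p/2}.
\]
Letting $n\to\infty$ and using \eqref{chain}, we find $\int_0^1(V-E)u\,dx\le0$. This is impossible, since $V=1$ on $[0,1]$.

In case I, $V$ is the indicator function of $[0,1]\subset S$. Replacing it by $0$ leaves the argument intact and excludes all $E\ne0$. At $E=0$ the constants are solutions.
\end{proof}

\begin{remark}
Strict locality cannot be weakened to strong locality in Theorem \ref{exist}(a). Take case I with $r=1$, keep the space and the energy, and multiply the reference measure on each edge $e$ by $c_e$. The same estimates show that the new pair is of type $(\sqrt t,t)$, which satisfies (T), and that there is no positive solution for $E\le0=\inf\sigma(H)$.
\end{remark}

Theorems \ref{easy}, \ref{exist} and \ref{counter} together give our main result.

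\begin{theorem}\label{main}
Let $r^2$ and $\psi$ be gauges. Consider all pairs $(\cE,\nu)$ of type $(r,\psi)$ in which $\cE$ is a regular, strictly local, irreducible Dirichlet form on a noncompact space and $\nu\in\cM_{R,0}-\cM_{R,1}$. The following are equivalent.
\begin{enumerate}[(i)]
\item $(r,\psi)$ satisfies {\rm(T)}.
\item For every such pair,
\[
\{E: (H_0+\nu)\Phi=E\Phi\text{ has an a.e.\ positive weak solution}\}=(-\infty,\inf\sigma(H_0+\nu)].
\]
\item For every such pair in which $\cE$ has the local compactness property and $\nu=Vm$ with $0\le V\in L^1$, the set in {\rm(ii)} is nonempty.
\end{enumerate}
\end{theorem}

With Lemma \ref{test} and the second part of Theorem \ref{counter} we obtain the two tests stated in the introduction.

\begin{corollary}\label{cor}
Let $r^2$ be a gauge. Consider all regular, strictly local, irreducible Dirichlet forms on noncompact spaces such that $(\cE,0)$ is of type $(r,1)$. The identity in Theorem \ref{main}{\rm(ii)} holds for all these forms
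\begin{enumerate}[(a)]
\item and all $\nu\in\cM_{R,0}-\cM_{R,1}$ if and only if $r(t)/t\in L^{3/2}(0,1)$;
\item and all such $\nu$ with locally form bounded $\nu_+$ if and only if $r(t)/t\in L^1(0,1)$;
\item and $\nu=0$ if and only if $r(t)/t\in L^1(0,1)$.
\end{enumerate}
\end{corollary}

These equivalences concern the class of all forms of a given type. For an individual operator (T) is only a sufficient condition. Our counterexamples are metric graphs which are not locally finite, and we make no claim of sharpness within smaller classes of spaces.

\section{Examples and applications}
In this section (S) is assumed and $X$ is noncompact.

\subsection*{Forms with a local Sobolev inequality}
Suppose that for each compact $Y$ we have $\|f\|_{2n/(n-2)}\le C_Y\|f\|_\cE$ for all $f\in\cD$ supported in $Y$. Increasing $n$, we may take $n\ge4$. Then $m(A)\le C(\capp A)^{n/(n-2)}$ locally, so $r(t)=t^{1/(n-2)}$. By Lemma \ref{test}, the pair $(r,t^\theta)$ with $0\le\theta\le1$ satisfies (T) exactly if
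\[
\theta>\frac{n-5}{n-3}.
\]
If $n<5$, the Allegretto-Piepenbrink theorem therefore holds for every $\nu\in\cM_{R,0}-\cM_{R,1}$. This covers, for instance, connected locally finite quantum graphs and the sub-Laplacian on the first Heisenberg group. If $n\ge5$, it holds for $\nu_+=Vm$ with $V\in L^{n/4}_\loc$, since H\"older's inequality gives $\theta=(n-4)/(n-2)$. This should be compared with the exponent $n/2$ in \cite{JMV,PP}.

\subsection*{Infinite dimensional spaces}
Suppose that $\|e^{-sH_0}\|_{L^1\to L^\infty}\le\exp(Cs^{-a})$ for $0<s\le1$, with some $0<a<1$. Let $f\in\cD$ with $\|f\|=1$ vanish outside a set of measure at most $v$. The spectral theorem and Jensen's inequality give
\[
e^{-s\cE[f]}\le(e^{-sH_0}f\,|\,f)\le v\exp(Cs^{-a}).
\]
For small $v$ choose $2Cs^{-a}=\log(1/v)$. Then $\cE[f]\ge c(\log\frac1v)^\gamma$ with $\gamma=1+1/a>2$.

Let $\capp A\le t$ with $t$ small, and take $u\ge1$ on $A$ with $\|u\|_\cE^2\le2t$. The function $(2u-1)_+$ vanishes outside a set of measure at most $8t$, so $m(A)\le Ct(\log\frac1t)^{-\gamma}$. We may thus take $r(t)^2=(1+\gamma^{-1}\log\frac1t)^{-\gamma}$, and Corollary \ref{cor}(b) applies.

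An example is
\[
H_0=-\partial_0^2-\sum_{k\ge1}k^{1/a}\partial_k^2\quad\text{on }\RR\times\mathbb T^\infty,
\]
see \cite{BSC} for heat kernels and intrinsic metrics of such operators. Strict locality, irreducibility and the type are preserved when the energy measure is replaced by a comparable one. So the Allegretto-Piepenbrink theorem also holds for all symmetric divergence form operators with measurable coefficients that are uniformly elliptic relative to this $H_0$, perturbed by any $\nu\in\cM_{R,0}-\cM_{R,1}$ with locally form bounded positive part.

\end{document}
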